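\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Mat}{{\mathrm{Mat}}}
\newcommand{\End}{{\mathrm{End}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\dt}{\textbf}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\title{On key exchange over finite semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle
\thispagestyle{empty}

\begin{abstract}
  Finite congruence-simple semirings were proposed as platforms for
  Diffie--Hellman key exchange by commuting matrices. We show that no fixed
  finite semiring, simple or not, can serve this purpose: the common key can
  be computed from the public data in deterministic polynomial time. For
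  congruence-simple semirings the time is also polynomial in the order of the
  semiring. The proof rests on a polynomial time test which separates the
  consequences of a system of commutative monoid relations from the equations
  that fail for some solution in a given finite monoid.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction to key exchange over semirings}

The use of finite semirings for key exchange goes back to Monico's thesis
\cite{mo02} and to Maze, Monico and Rosenthal \cite{mmr}. Commuting matrices
over a field give a Diffie--Hellman protocol which linear algebra breaks at
once, and the hope was that the absence of subtraction would prevent this.
Semirings without proper quotients were preferred, as groups of prime order
are in the classical protocol, and this motivated the classification results
of \cite{mo04,zu08,kz13}. A survey of the general framework is given in
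\cite{gz23}.

\begin{defn}
  A \dt{semiring} $S$ is a set with a commutative, associative addition and
  an associative multiplication which distributes over it on both sides. It
  is \dt{c-simple} if it has no congruences besides equality and $S\times S$.
  We write $S^o$ for $S$ with a new zero $o$ adjoined.
\end{defn}

Throughout, $M$ is a finite commutative monoid, written additively with
identity $o$ and given by its table, and $\N=\{0,1,2,\ldots\}$. An
endomorphism $a$ of the monoid $M^n$ is a matrix of endomorphisms $a_{ij}$ of
$M$, acting by $(av)_i=\sum_j a_{ij}(v_j)$.

\begin{defn} \label{defexch}
  An \dt{additive exchange} on $V=M^n$ consists of a public $x\in V$ and
  secrets $a,b\in\End(V)$ with $ab=ba$. Alice sends $y=ax$, Bob sends $z=bx$,
  and the \dt{key} is $az=by$.
\end{defn}

This includes the action of commuting matrices over any semiring on the powers
of a finite semimodule \cite[Section 4]{mmr}. It also includes the two-sided
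protocol of \cite[Section 5]{mmr}, whose secrets are the maps
\begin{equation} \label{eqtwo}
  X\mapsto f(P)\,X\,g(Q)
\end{equation}
on $\Mat_n(S)$. Here $P$ and $Q$ are public, and $f$ and $g$ are polynomials
over the center of $S$.

Steinwandt and Su\'arez Corona \cite{ss11} attacked the instance of
(\ref{eqtwo}) proposed in \cite{mmr}. Otero S\'anchez and L\'opez Ramos
\cite{ol24} treated (\ref{eqtwo}) over all c-simple semirings, and with
Camaz\'on \cite{ocl24} they gave an attack for finite additively idempotent
semirings. The attacks in \cite{ol24,ocl24} solve for the coefficients which
express a message through the monomials $P^ixQ^j$. We remove all restrictions
on the finite semiring, on the commuting family and on the degrees. The
precise statement is Theorem \ref{thmMain}. Its running time is governed by
the following invariant.

\begin{defn}
  For $x,c\in M$ write $x\preceq c$ if $x+t=c$ for some $t\in M$, and
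  $x\approx c$ if $x\preceq c\preceq x$. Put
  \[
    H_c=\{x\in M : x\approx c\},\qquad K_c=\{x\in M : c+x\preceq c\}.
  \]
  The \dt{depth} $d(M)$ is the least $d\ge1$ such that
  $x_1+\cdots+x_d\preceq c$ always implies $x_i\in K_c$ for some $i$. The
  depth of a semiring $S$ is that of $(S^o,+)$.
\end{defn}

To bound the depth of c-simple semirings we use Monico's main theorem
\cite{mo04}, in the following weakened form.

\begin{thm} \label{thmMonico}
  A finite c-simple semiring $S$ with more than two elements is a ring, or is
  additively idempotent, or satisfies $|S+S|=1$.
\end{thm}

\begin{center}
Table I\\
A SEMIRING OF DEPTH TWO\\[12pt]
\begin{tabular}{cc}
  \begin{tabular}{r|ccc}
    $+$ & 0 & 1 & 2\\ \hline
    0 & 0 & 1 & 2\\
    1 & 1 & 2 & 2\\
    2 & 2 & 2 & 2
  \end{tabular} \hspace{0.8cm} &
  \begin{tabular}{r|ccc}
    $\cdot$ & 0 & 1 & 2\\ \hline
    0 & 0 & 0 & 0\\
    1 & 0 & 1 & 2\\
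    2 & 0 & 2 & 2
  \end{tabular}
\end{tabular}
\end{center}

There are two obstacles to extending the earlier attacks. First, solving
linear systems over a finite semiring can be NP-complete. Over the semiring
of Table I, the equations $x+y+z=1$ express 1-in-3 satisfiability. Passing to
the simple quotient does not help, as it cannot tell 1 from 2. Second, there
may be too many monomials to list, even over the Boolean semiring. If $P$ is a
permutation matrix with cycles of distinct prime lengths and $x$ meets each
cycle once, then none of the vectors $P^ix$ is a sum of the others, and their
number can be superpolynomial in $n$.

For these reasons we look for neither secret. We treat the entries of $a$ as
unknowns and write down the linear equations $ax=y$ and $aB=Ba$, where $B$
runs through Bob's generators. Using these equations is the idea of the
linear centralizer attacks over fields \cite{ts15}. We cannot solve them, but
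the value of $az$ is a formal consequence of them, and Theorem \ref{thmWord}
finds such consequences in polynomial time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Basic results}

We show here that a homomorphism $\N^m\to M$ is controlled by local conditions
and by polynomials whose degree is at most the depth of $M$.

\begin{lem} \label{lemdepth}
  We have $d(M)\le|M|$, and $d(M)=1$ if $M$ is a union of groups. Every
  finite c-simple semiring has depth at most 2.
\end{lem}
\begin{proof}
  Let $x_1+\cdots+x_d\preceq c$ with $d=|M|$. Two of the partial sums
  $\sigma_0=o,\sigma_1,\ldots,\sigma_d$ coincide, say $\sigma_i=\sigma_j$ with
  $i<j$. Then $\sigma_i+x_{i+1}\preceq\sigma_i$. Since $\sigma_i\preceq c$, it
  follows that $c+x_{i+1}\preceq c$.

  If $M$ is a union of groups and $x\preceq c$, then
  $c+x\preceq c+c\preceq c$.

  A commutative semigroup of order at most 2 is a group, is idempotent, or has
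  constant sum. By Theorem \ref{thmMonico}, it therefore remains to treat
  $M=S^o$ with $S+S=\{\infty\}$. Let $x_1+x_2\preceq c$. Either some $x_i$ is
  $o$, which lies in $K_c$, or $c=\infty$ and $K_c=M$.
\end{proof}

The group in the next lemma is the Sch\"utzenberger group of $H_c$.

\begin{lem} \label{lemgroup}
  For each $c\in M$, the set $K_c$ is a submonoid, and there are an abelian
  group $A_c$, a homomorphism $\tau:K_c\to A_c$, and maps $\phi:M\to A_c$ and
  $\chi:M\to\{0,1\}$ such that $\phi$ maps $H_c$ bijectively onto $A_c$ and
  \begin{equation} \label{eqphi}
    \phi(x+k)=\phi(x)+\chi(x)\tau(k)
    \hspace{0.5cm}\mbox{ for all } x\in M,\ k\in K_c.
  \end{equation}
  All of these can be computed in time polynomial in $|M|$.
\end{lem}
\begin{proof}
  It is immediate that $K_c$ is a submonoid and that $H_c=c+K_c$. Let $A_c$ be
  the quotient of $K_c$ in which $k$ and $k'$ are identified when $c+k=c+k'$,
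  and let $\tau$ be the quotient map. For each $k\in K_c$ there is $k'$ with
  $c+k+k'=c$. This $k'$ lies in $K_c$, so $A_c$ is a group. The rule
  $\phi(c+k)=\tau(k)$ defines a bijection $H_c\to A_c$, and
  $\phi(x+k)=\phi(x)+\tau(k)$ for $x\in H_c$.

  Now let $x\in M$ be arbitrary. If $x+k\in H_c$ for some $k\in K_c$, put
  $\chi(x)=1$ and $\phi(x)=\phi(x+k)-\tau(k)$. Evaluating $\phi(x+k+k')$ in
  two ways shows that this does not depend on $k$. Otherwise put $\chi(x)=0$
  and $\phi(x)=0$. Since $H_c+K_c\subseteq H_c$, we have $\chi(x+k)=\chi(x)$
  for all $k\in K_c$, and (\ref{eqphi}) follows in both cases.
\end{proof}

Order $\N^m$ coordinatewise, and let $e_1,\ldots,e_m$ be its generators. For
$w,s\in\N^m$ put $|w|=\sum_j w_j$ and $\binom ws=\prod_j\binom{w_j}{s_j}$.
Given $d\ge1$, define
\[
  D=\{s\in\N^m : |s|\le d\},\qquad D(w)=\{s\in D : s\le w\},
\]
\[
  \nu(w)=\left(\binom ws\right)_{s\in D}\in\Z^D .
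\]
Note that $|D|\le(m+1)^d$. The map $\nu$ is the universal polynomial map of
degree $d$, familiar from the theory of group rings \cite{pa79}.

\begin{lem} \label{lemkey}
  Let $d\ge d(M)$, let $h:\N^m\to M$ be a homomorphism, and let $c\in M$.
  \begin{enumerate}
    \item
      $h(w)\preceq c$ if and only if $h(s)\preceq c$ for all $s\in D(w)$.
    \item
      There is a group homomorphism $L:\Z^D\to A_c$ such that
      $L(\nu(w))=\phi(h(w))$ whenever $h(w)\preceq c$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Let $J=\{j : h(e_j)\notin K_c\}$. Write $w=w'+w''$, where $w'$ is supported
  on $J$ and $w''$ on its complement. Then $h(w'')\in K_c$.

  One direction of the first statement is clear. Suppose that
  $h(s)\preceq c$ for all $s\in D(w)$. If $|w'|\ge d(M)$, then any $s\le w'$
  with $|s|=d(M)$ contradicts the definition of depth. So $|w'|<d$, and in
  particular $h(w')\preceq c$. Hence $h(w)\preceq c+h(w'')\preceq c$.

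  For the second statement, let $D'$ consist of the $s$ supported on $J$ with
  $|s|<d$. The matrix $\left(\binom ts\right)_{t,s\in D'}$ is unitriangular
  for any linear order extending $\le$. Hence there are $\alpha_s\in A_c$ and
  $\beta_s\in\Z$ such that, for all $t\in D'$,
  \[
    \phi(h(t))=\sum_{s\in D'}\binom ts\alpha_s
    \hspace{0.5cm}\mbox{ and }\hspace{0.5cm}
    \chi(h(t))=\sum_{s\in D'}\binom ts\beta_s .
  \]
  If $h(w)\preceq c$, we have just seen that $w'\in D'$. For $s\in D'$ and
  $j\notin J$ we have $\binom{w'}s=\binom ws$ and
  $\binom ws w_j=\binom w{s+e_j}$. So by (\ref{eqphi}),
  \begin{eqnarray*}
    \phi(h(w)) &=& \phi(h(w'))+\chi(h(w'))\sum_{j\notin J}w_j\tau(h(e_j))\\
    &=& \sum_{s\in D'}\binom ws\alpha_s
        +\sum_{s\in D'}\sum_{j\notin J}\binom w{s+e_j}\beta_s\tau(h(e_j)).
  \end{eqnarray*}
  The last expression is a fixed linear function of $\nu(w)$.
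\end{proof}

\begin{lem} \label{lemlocal}
  Let $p,q,t\in\N^m$.
  \begin{enumerate}
    \item
      $D(q+t)$ is the union of the sets $D(q+t')$ with $t'\in D(t)$.
    \item
      $\nu(p+t)-\nu(q+t)$ is an integer combination of the vectors
      $\nu(p+t')-\nu(q+t')$ with $t'\in D(t)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  If $s\in D(q+t)$, then the coordinatewise minimum $t'$ of $s$ and $t$ lies
  in $D(t)$, and $s\le q+t'$. This gives the first statement.

  Identify $\Z^D$ with the ring $\Z[Y_1,\ldots,Y_m]$ modulo all monomials of
  degree greater than $d$. Then $\nu(w)=\prod_j(1+Y_j)^{w_j}$, so
  $\nu(w+t)=\nu(w)\nu(t)$. The element $\nu(t)$ is an integer combination of
  the monomials $Y^s$ with $s\in D(t)$. In turn,
  $Y^s=\prod_j(\nu(e_j)-1)^{s_j}$ is an integer combination of the $\nu(t')$
  with $t'\le s$. Multiplying by $\nu(p)-\nu(q)$ gives the second statement.
\end{proof}

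%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The word problem}

Let $\R$ be a finite set of pairs in $\N^m$, and let $\equiv$ be the monoid
congruence which it generates. A \dt{solution} of $\R$ in $M$ is a
homomorphism $h:\N^m\to M$ with $h(p)=h(q)$ for all $(p,q)\in\R$.

Deciding whether $u\equiv v$ is EXPSPACE-complete \cite{mm82}. Solving systems
of equations with constants in $M$ is NP-complete unless $M$ is a union of
groups \cite{ktt07}. We show that a polynomial time test nevertheless lies
between formal derivability and validity in $M$. Promise problems comparing
solvability in two given monoids are classified in \cite{lz24,lmz25}; here
one side of the promise is derivability instead. Like the algorithm of
\cite{bgwz20}, our test first restricts the support and then solves a linear
system over $\Z$.

\begin{thm} \label{thmWord}
  There is a deterministic algorithm which, given $d\ge1$ and an instance
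  $(\R,u,v)$ of length $N$, runs in time $N^{O(d)}$ and has the following
  properties.
  \begin{enumerate}
    \item
      If $u\equiv v$, then it accepts.
    \item
      If it accepts, then $h(u)=h(v)$ for every solution $h$ of $\R$ in every
      finite commutative monoid of depth at most $d$.
  \end{enumerate}
\end{thm}
\begin{proof}
  We may assume that $\R$ is symmetric. Call $\Gamma\subseteq D$ \dt{closed}
  if
  \[
    D(p+t)\subseteq\Gamma\ \Rightarrow\ D(q+t)\subseteq\Gamma
    \hspace{0.5cm}\mbox{ for all } (p,q)\in\R,\ t\in D.
  \]
  Let $\Gamma(w)$ be the least closed set containing $D(w)$. Let
  $\Lambda\subseteq\Z^D$ be the subgroup generated by the vectors
  \begin{equation} \label{eqgens}
    \nu(p+t)-\nu(q+t),\hspace{0.5cm}
    (p,q)\in\R,\ t\in D,\ D(p+t)\subseteq\Gamma(u).
  \end{equation}
  The algorithm accepts if and only if
  \[
    D(v)\subseteq\Gamma(u),\qquad D(u)\subseteq\Gamma(v),\qquad
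    \nu(u)-\nu(v)\in\Lambda .
  \]
  Each closure is found in at most $|D|$ rounds of applying the rule. There
  are at most $|\R||D|$ vectors (\ref{eqgens}), and their entries have length
  polynomial in $N$ and $d$. Membership in a subgroup of $\Z^D$ is decidable
  in polynomial time \cite{kb79}. This gives the time bound.

  Suppose that $u\equiv v$. There is a sequence $u=w_0,w_1,\ldots,w_r=v$ in
  which each step has the form $w_i=p+t$, $w_{i+1}=q+t$, with $(p,q)\in\R$ and
  $t\in\N^m$. Assume that $D(w_i)\subseteq\Gamma(u)$, as is true for $i=0$.
  For each $t'\in D(t)$ we then have $D(p+t')\subseteq\Gamma(u)$. So
  $D(q+t')\subseteq\Gamma(u)$ and $\nu(p+t')-\nu(q+t')\in\Lambda$. By Lemma
  \ref{lemlocal},
  \[
    D(w_{i+1})\subseteq\Gamma(u)
    \hspace{0.5cm}\mbox{ and }\hspace{0.5cm}
    \nu(w_i)-\nu(w_{i+1})\in\Lambda .
  \]
  By induction, $D(v)\subseteq\Gamma(u)$ and $\nu(u)-\nu(v)\in\Lambda$.
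  Exchanging $u$ and $v$ gives $D(u)\subseteq\Gamma(v)$, so the algorithm
  accepts.

  Suppose now that the algorithm accepts. Let $h$ be a solution in $M$, where
  $d(M)\le d$, and put $c=h(u)$. The set $\{s\in D : h(s)\preceq c\}$ contains
  $D(u)$, and it is closed by the first part of Lemma \ref{lemkey}. Hence it
  contains $\Gamma(u)$, and the same lemma gives
  \begin{equation} \label{eqbelow}
    D(w)\subseteq\Gamma(u)\ \Rightarrow\ h(w)\preceq c .
  \end{equation}
  In particular $h(v)\preceq h(u)$. By symmetry $h(u)\preceq h(v)$, so
  $h(v)\in H_c$.

  Let $L$ be as in the second part of Lemma \ref{lemkey}. For each vector
  (\ref{eqgens}) we have $h(q+t)=h(p+t)\preceq c$ by (\ref{eqbelow}), so $L$
  vanishes on it. Thus $L$ vanishes on $\Lambda$, and
  \[
    \phi(h(u))=L(\nu(u))=L(\nu(v))=\phi(h(v)).
  \]
  Since $\phi$ is injective on $H_c$, we conclude that $h(u)=h(v)$.
\end{proof}

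%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The additive case}

We now compute the key of an additive exchange on $V=M^n$. Let $\Delta$ be the
set of vectors with at most one coordinate different from $o$; it generates
$V$. For $B_1,\ldots,B_r\in\End(V)$, let $\langle B_1,\ldots,B_r\rangle$ be
the least set which contains these maps and the identity and is closed under
sums and composition. The $B_l$ need not commute with each other.

\begin{thm} \label{thmGen}
  Let the input, of length $N$, consist of $M$, vectors $x,y,z\in V$, maps
  $B_1,\ldots,B_r\in\End(V)$, and a list of the elements of a monoid
  $E\subseteq\End(M)$, under composition, which contains all entries of the
  $B_l$. Suppose that $y=ax$ for some $a\in\End(V)$ commuting with every
  $B_l$, and that $z=bx$ for some $b\in\langle B_1,\ldots,B_r\rangle$. Then
  $az=by$ can be computed deterministically in time $N^{O(d(M))}$.
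\end{thm}
\begin{proof}
  Since $a$ is additive, it commutes with $b$, so $az=by$. Take the free
  commutative monoid $\N^m$ on the symbols
  \[
    C(c),\quad U(\theta,i,j,c)
    \hspace{0.75cm}(c\in M,\ \theta\in E,\ 1\le i,j\le n),
  \]
  and for $v\in V$ abbreviate $U(\theta,i;v)=\sum_jU(\theta,i,j,v_j)$. Let
  $\R$ consist of the following relations, for all values of the indices.
  \begin{enumerate}
    \item[(R1)]
      $C(o)=0$ and $C(c)+C(c')=C(c+c')$.
    \item[(R2)]
      $U(\theta,i,j,o)=0$ and
      $U(\theta,i,j,c)+U(\theta,i,j,c')=U(\theta,i,j,c+c')$.
    \item[(R3)]
      $U(\theta,i;Bv)=\sum_jU(\theta B_{ij},j;v)$ for
      $B\in\{B_1,\ldots,B_r\}$ and $v\in\Delta$.
    \item[(R4)]
      $U(\theta,i;x)=C(\theta(y_i))$.
  \end{enumerate}
  This system has length polynomial in $N$ and is written down from the input
  alone.

  Define $h:\N^m\to M$ by $C(c)\mapsto c$ and
  $U(\theta,i,j,c)\mapsto\theta(a_{ij}(c))$. Then
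  \[
    h(U(\theta,i;v))=\theta((av)_i).
  \]
  Clearly $h$ satisfies (R1) and (R2). It satisfies (R3) because $aB=Ba$, and
  (R4) because $ax=y$. So $h$ is a solution of $\R$ in $M$.

  By (R2), the map $v\mapsto U(\theta,i;v)$ is additive modulo $\equiv$.
  Hence (R3) holds modulo $\equiv$ for every $v\in V$. Consider the set
  \[
    W=\{(v,w)\in V\times V :
        U(\theta,i;v)\equiv C(\theta(w_i))\mbox{ for all }\theta,i\}.
  \]
  It contains $(x,y)$ by (R4), and it is closed under addition by (R1) and
  (R2). If $(v,w)\in W$ and $B\in\{B_1,\ldots,B_r\}$, then
  \[
    U(\theta,i;Bv)\equiv\sum_jU(\theta B_{ij},j;v)
    \equiv\sum_jC(\theta B_{ij}(w_j))\equiv C(\theta((Bw)_i)),
  \]
  so $(Bv,Bw)\in W$. The endomorphisms which preserve $W$ in this sense are
  closed under sums and composition, so $b$ is one of them. Therefore
  $(z,by)=(bx,by)\in W$.

  For each $i$ and each $c\in M$, apply Theorem \ref{thmWord}, with $d=d(M)$,
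  to the words $U(\id,i;z)$ and $C(c)$. If $c=(by)_i$, these words are
  congruent and the algorithm accepts. For any other $c$, the solution $h$
  gives them the distinct values $(az)_i$ and $c$, so it rejects. This
  determines the key. The number $d(M)$ is itself found within the time bound
  by testing the definition for $d=1,2,\ldots$ in turn.
\end{proof}

Bob's secrets might not come with a short list of generators. The protocol
must still tell him how to choose one, and an eavesdropper can follow the same
instructions. Each map $b'$ which she draws gives her the pair $(b'x,b'y)$,
and $b'y=a(b'x)$. The next theorem shows that such pairs are enough.

Over fields, attacks by sampling appear in \cite{mmr,bkt18,cz26}. For fixed
$M$, the theorem is a statement about learning programs over a commutative
monoid, a subject studied in \cite{gtt06,gt09}, and we do not claim
learnability as such to be new. Lemma \ref{lemkey} gives a short proof with a
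bound that is uniform in $M$.

\begin{thm} \label{thmSample}
  Let $a\in\End(V)$, $d\ge d(M)$ and $\delta>0$. Let $z_0,z_1,\ldots,z_T$ be
  independent samples from any one distribution on $V$, where
  $T\ge(n|M|+1)^{d+1}/\delta$. From $M$, $z_0$ and the pairs $(z_i,az_i)$ with
  $i\ge1$, one can compute $az_0$ with probability at least $1-\delta$, in
  time polynomial in $T$.
\end{thm}
\begin{proof}
  Put $m=n|M|$, and index the generators of $\N^m$ by pairs $(j,c)$. Encode
  $z_i$ as $w_i=\sum_je_{(j,(z_i)_j)}$. Fix an output coordinate $l$, and let
  $h:\N^m\to M$ send $e_{(j,c)}$ to $a_{lj}(c)$. Then $h(w_i)=(az_i)_l$. This
  value is known for $i\ge1$, and we want it for $i=0$.

  For a class $H=H_c$, let $I_H=\{i\ge1 : h(w_i)\in H\}$. Say that $H$
  \dt{covers} $w_0$ if
  \begin{equation} \label{eqcover}
    D(w_0)\subseteq\bigcup_{i\in I_H}D(w_i)
    \hspace{0.4cm}\mbox{ and }\hspace{0.4cm}
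    \nu(w_0)\equiv\sum_{i\in I_H}\lambda_i\nu(w_i)\pmod{|H|}
  \end{equation}
  for some integers $\lambda_i$. This can be tested, and the $\lambda_i$
  found, in time polynomial in $T$. If $H_c$ covers $w_0$, then
  $h(w_0)\preceq c$ by Lemma \ref{lemkey}. So if the class of $h(w_0)$ covers
  $w_0$, it can be recognized as the least covering class. As $|A_c|=|H_c|$,
  the second part of Lemma \ref{lemkey} then gives
  $\phi(h(w_0))=\sum_i\lambda_i\phi(h(w_i))$, which determines $h(w_0)$.

  Call an index $i\in\{0,\ldots,T\}$ \dt{exceptional} if the analogue of
  (\ref{eqcover}) fails for $w_i$, taken with respect to all the other $w_j$
  with $h(w_j)\approx h(w_i)$. The procedure succeeds unless $0$ is
  exceptional. Consider the indices with $h(w_i)$ in one class $H$. At most
  $|D|$ of them fail the first condition, since each such $D(w_i)$ contains an
  element lying in no other. Those which fail the second condition generate a
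  strictly increasing chain of subgroups of $(\Z/|H|\Z)^D$, so there are at
  most $|D|\log_2|H|$ of them. Since $1+\log_2|H|\le|H|$, there are at most
  $|D||M|$ exceptional indices in all.

  By symmetry, $0$ is exceptional with probability at most $|D||M|/(T+1)$.
  Summing over the $n$ coordinates, the probability of failure is at most
  $m(m+1)^d/(T+1)\le\delta$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The multiplicative case}

One could also run the classical protocol with the powers of a matrix over
$S$. We show that this offers nothing beyond finite fields of small
characteristic. For matrices over a field the reduction is due to Menezes and
Wu \cite{mw97}. The binary search below is borrowed from \cite{bt16,ci14}.

\begin{thm} \label{thmLog}
  Let $S$ be a finite semiring, $M=(S^o,+)$ and $m=n^2|M|$. Given
  $X\in\Mat_n(S)$ and a power $Y$ of $X$, an exponent $e$ with $X^e=Y$ can be
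  found in time polynomial in $m$, using an oracle for least discrete
  logarithms in the fields $\F_{p^j}$, where $j\le m$ and $p$ divides $|H_c|$
  for some $c\in M$.
\end{thm}
\begin{proof}
  Let $V=\Mat_n(S^o)$, so that $|\Delta|\le m$ and $|V|\le2^m$. Let $\iota$ be
  the least exponent for which $X^\iota$ recurs among the later powers. Then
  $G=\{X^i : i\ge\iota\}$ is a cyclic group. If $\varepsilon$ is its identity,
  then $\varepsilon X$ is a generator. By left multiplication, $G$ acts
  faithfully by automorphisms on the additive monoid $\varepsilon V$, which is
  generated by $\varepsilon\Delta$. Write $G=G_1\times G_2$, where the primes
  dividing $|G_1|$ are at most $m$ and those dividing $|G_2|$ exceed $m$.

  \medskip\noindent
  {\em Step I: $\psi c\approx c$ for all $\psi\in G_2$ and
  $c\in\varepsilon V$.}

  The relation $\approx$ is a congruence on $(V,+)$ which every endomorphism
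  preserves, and $\preceq$ partially orders the quotient. In the image of
  $\varepsilon V$ in this quotient, call a nonzero element irreducible if it
  is not a sum of other elements. By induction on the order, the irreducible
  elements generate the image. They lie in every generating set, so there are
  at most $m$ of them. The group $G_2$ permutes them and has order prime to
  $m!$, so it fixes them all.

  \medskip\noindent
  {\em Step II: a faithful linear representation of $G_2$.}

  Let $c\in\varepsilon\Delta$, and apply Lemma \ref{lemgroup} to the monoid
  $V$. The objects $K_c$ and $A_c$ are the products of those belonging to the
  entries of $c$. So they can be computed, and every prime dividing $|A_c|$
  divides the order of a class of $M$. Let $\psi\in G_2$. Since
  $\psi c\approx c$, we have $\psi K_c\subseteq K_c$, and $c+k=c+k'$ implies
  $c+\psi k=c+\psi k'$. Thus $\psi$ induces an endomorphism $\psi_*$ of $A_c$.
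  Let $\rho(\psi)$ be the family of matrices of the maps $\psi_*$ on the
  $\F_p$-spaces $A_c/pA_c$, over all $c\in\varepsilon\Delta$ and all $p$.
  These spaces have dimension at most $m$, and $\rho$ is multiplicative.

  Suppose that $\rho(\psi)=\rho(\varepsilon)$. Then $\psi_*$ restricts to an
  automorphism of the direct summand $A'=\varepsilon_*A_c$, and this
  automorphism is trivial on every $A'/pA'$. Its order is prime to $|A'|$, so
  it is the identity, by Burnside's theorem on coprime automorphisms. Write
  $\psi c=c+k$ with $k\in K_c$. Multiplying by $\varepsilon$, we may assume
  that $\tau(k)\in A'$. By induction $\phi(\psi^ic)=i\tau(k)$. Taking
  $i=|G_2|$, which is prime to $|A_c|$, gives $\tau(k)=0$. Hence $\psi$ fixes
  every $c\in\varepsilon\Delta$, and $\psi=\varepsilon$. So $\rho$ is
  injective.

  \medskip\noindent
  {\em Step III: the algorithm.}

  Each matrix in $\rho(\psi)$ is annihilated by $t^{|G_2|+1}-t$, which is
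  separable over $\F_p$. So it is diagonalizable, and each eigenvalue lies in
  some $\F_{p^j}$ with $j\le m$. Let $\omega_2$ be the number obtained from
  $\prod_{p\le m}\prod_{j\le m}(p^j-1)$ by removing all prime factors up to
  $m$, and let $\omega_1=(m!)^m$. Then $|G_i|$ divides $\omega_i$. The number
  $\omega=\omega_1\omega_2$ has polynomially many digits and is at least
  $\iota$. Hence we can compute $\varepsilon=X^\omega$, and a power $Z$ of $X$
  lies in $G$ exactly when $\varepsilon Z=Z$.

  If $Y\notin G$, binary search finds $\iota$ and the least $t$ with
  $YX^t\in G$. Then $e=\iota-t$.

  If $Y\in G$, the Pohlig--Hellman algorithm \cite{ph78}, applied to
  $(\varepsilon X)^{\omega_2}$ and $Y^{\omega_2}$, finds $|G_1|$ and the
  residue of $e$ modulo $|G_1|$. Next, $\gamma=(\varepsilon X)^{\omega_1}$
  generates $G_2$. An eigenvector of a matrix in $\rho(\gamma)$, with
  eigenvalue $\lambda\ne0$, is an eigenvector of the corresponding matrix in
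  $\rho(Y^{\omega_1})$, with eigenvalue $\lambda^e$. The eigenvalues are found
  by factoring polynomials over $\F_p$. Applied to $\lambda^{-1}$ and
  $\lambda^e$, the oracle gives the order of $\lambda$ and the residue of $e$
  modulo that order. By Step II these orders have least common multiple
  $|G_2|$. The Chinese remainder theorem now gives a residue $e_0\ge0$ of $e$
  modulo $|G|$, and $X^{e_0+\omega}=Y$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main theorem}

\begin{thm} \label{thmMain}
  Let $S$ be a finite semiring of depth $d$, so that $d\le|S|+1$. Consider an
  additive exchange on $(S^o)^n$ or on $\Mat_n(S^o)$, and let $N$ be the
  length of the public data, including the tables of $S$.
  \begin{enumerate}
    \item
      Suppose that Bob's secret lies in $\langle B_1,\ldots,B_r\rangle$, where
      the $B_l$ are left or right multiplications by public matrices, and that
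      Alice's secret commutes with the $B_l$. Then the key can always be
      computed in deterministic time $N^{O(d)}$.
    \item
      Suppose instead that Bob's secret is drawn by a public procedure whose
      outputs commute with Alice's secret. Then the key can be computed with
      probability at least $1-\delta$ using $(N^d/\delta)^{O(1)}$ steps and
      calls to that procedure.
    \item
      The discrete logarithm problem in $\Mat_n(S)$ reduces in polynomial time
      to that in finite fields of characteristic at most $|S|$.
  \end{enumerate}
  In particular, the first two attacks take polynomial time over every fixed
  finite semiring. Over all c-simple semirings they take polynomial time with
  one absolute exponent. Over the c-simple semirings which are not rings,
  discrete logarithms can also be computed in polynomial time.
\end{thm}
\begin{proof}
  Let $M=(S^o,+)$. For the first statement apply Theorem \ref{thmGen}, with
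  $E$ the monoid of maps $c\mapsto\alpha c\beta$, where each of $\alpha$ and
  $\beta$ is an element of $S^o$ or is omitted. This monoid has at most
  $(|S|+2)^2$ elements. The second statement follows from Theorem
  \ref{thmSample}, and the third from Theorem \ref{thmLog}. The bounds on the
  depth are given by Lemma \ref{lemdepth}. Finally, if $S$ is c-simple and is
  not a ring, then its addition is idempotent or constant. Every class $H_c$
  is then a single element, so the oracle of Theorem \ref{thmLog} is never
  called.
\end{proof}

The first statement applies to (\ref{eqtwo}) with polynomials of any degree.
Take as generators left multiplication by $P$, right multiplication by $Q$,
and the multiplications by central elements. Theorem \ref{thmGen}, with
$E=\End(M)$, applies in the same way to every fixed finite semimodule over any
semiring. In the fields of the third statement, discrete logarithms can be
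computed in expected quasi-polynomial time \cite{kw22}.

Nor does it help to take a very large simple semiring of join-endomorphisms of
a small lattice $\mathcal L$, as in \cite{zu08}. If a matrix is stored through
the values of its entries on $\mathcal L$, then left and right multiplications
extend to endomorphisms of a power of $(\mathcal L,\vee)$. This monoid has
depth 1, so Theorem \ref{thmSample} gives an attack polynomial in $n$ and
$|\mathcal L|$.

One may ask whether the dependence of the exponent on $S$ is only a defect of
the proof. For the second statement it is not, under a standard assumption. In
Regev's cryptosystem \cite{re09}, the secret key $s$ and the ciphertexts $u$
can be written as vectors in $(\Z/q\Z)^r$. The bit encrypted by $u$ is
$\beta(\sum_js_ju_j)$, for a fixed surjection $\beta:\Z/q\Z\to\{0,1\}$. We
take $q$ polynomial in $r$, with errors bounded so that decryption never
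fails. Its security then follows from the learning with errors assumption.

\begin{prop}
  If this cryptosystem is secure, then no algorithm achieves the second
  statement of Theorem \ref{thmMain}, with $\delta=1/3$, in time polynomial in
  $N$ for all finite commutative semirings $S$ at once.
\end{prop}
\begin{proof}
  Start with the additive monoid of pairs $(j,t)$, where $j\ge1$ and
  $t\in\Z/q\Z$, with an identity adjoined. Identify all pairs with $j>r$.
  Identify $(r,t)$ with $(r,t')$ when $\beta(t)=\beta(t')$, and call the
  resulting class $[\beta(t)]$. This is a congruence, and its quotient $A$
  satisfies $(r+1)\alpha=(r+2)\alpha$ for all $\alpha\in A$. Let $T$ be the
  semiring $\N$ with $r+1$ and $r+2$ identified. Then $S=T\times A$, with
  coordinatewise addition and
  \[
    (i,\alpha)(i',\alpha')=(ii',\,i\alpha'+i'\alpha),
  \]
  is a commutative semiring with zero and one, of order $O(r^2q)$.

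  Take a basis consisting of $x$, $y$, $\kappa$ and the vectors $f_{j,t}$, for
  $1\le j\le r$ and $t\in\Z/q\Z$. For a ciphertext $u$ of the bit $\mu$,
  define matrices $a$ and $b_u$ by
  \[
    \begin{array}{ll}
      ax=y, & af_{j,t}=(0,(1,s_jt))\,\kappa,\\[4pt]
      b_ux=\sum_jf_{j,u_j},\hspace{0.5cm} & b_uy=(0,[\mu])\,\kappa,
    \end{array}
  \]
  with all other basis vectors sent to zero. Both $ab_u$ and $b_ua$ send $x$
  to $(0,[\mu])\kappa$ and annihilate the other basis vectors. Also
  $b_ub_{u'}=0$. So these matrices generate a commutative semigroup. Anyone
  holding the public key can draw $b_u$ by encrypting a random bit. The
  messages $y$ and $b_ux$ are computable from the ciphertext, and the key
  reveals $\mu$. An algorithm as in the statement would therefore decrypt.
\end{proof}

In this example Alice's secret is chosen together with the public parameters,
as in ElGamal encryption. We do not know whether the exponent in the first
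statement of Theorem \ref{thmMain} must depend on $S$. Nor do we know whether
semirings of polynomial order and growing depth support a secure exchange in
which both parties draw their secrets from one public commutative semigroup.
Actions by products of powers of several matrices, such as the one in
\cite{ot25}, are not additive and are not covered here. Finally, our bounds
are asymptotic, and the attacks would be slow in practice for semirings of
large depth.

\end{document}
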